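\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title{The group ring detects finite cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20J05, 20J06. Secondary: 16E30, 16S34, 03E75.}
\keywords{Cohomological dimension, group ring coefficients, type FP, Whitehead module, stationary set.}

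\begin{abstract}
If a group $G$ has finite cohomological dimension $n$, then $H^n(G,F)\neq 0$ for some free $\Z G$-module $F$. It is known that $F=\Z G$ will do when $G$ is of type FP, and more generally when $G$ is countable. For uncountable groups, the question whether $\Z G$ suffices is a problem of Whitehead type, and its analogue for abelian groups is independent of ZFC.

We prove in ZFC that $H^n(G,\Z G)\neq 0$ for every group $G$ of finite cohomological dimension $n$. We also determine the size of the cohomology: either $G$ is of type FP, or $H^*(G,\Z G)$ has cardinality exactly $2^{|G|}$. In particular, type FP can be replaced by finite cohomological dimension in the definition of a Poincar\'e duality group.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{cohomological dimension} $\cd G$ of a group $G$ is the projective dimension of the trivial $\Z G$-module $\Z$. When it is finite, it is the largest $n$ such that $H^n(G,F)\neq0$ for some free module $F$ \cite[VIII.2.3]{Br}. If $G$ is \emph{of type FP}, that is, if $\Z$ has a finite resolution by finitely generated projective modules, then cohomology commutes with direct sums, and one obtains the formula
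\begin{equation}\label{formula}
\cd G=\max\{\,n\mid H^n(G,\Z G)\neq 0\,\},
\end{equation}
see \cite[VIII.6.7]{Br}. Does \eqref{formula} hold for every group of finite cohomological dimension?

If $\cd G=n\geq1$, then the $(n-1)$st syzygy $M$ of $\Z$ has projective dimension $1$, and $H^n(G,\Z G)=\Ext^1_{\Z G}(M,\Z G)$. So we are asking whether $M$ can be a non-projective \emph{Whitehead module}. Over $\Z$, the existence of such modules is independent of ZFC \cite{Sh1}, and it is consistent that they exist over every non-perfect ring \cite{T}. The positive results on testing projectivity by a single module in \cite{T} and \cite{ST} use additional set-theoretic hypotheses.

For countable groups the answer is yes. The underlying fact is that a tower of countable abelian groups with vanishing $\varprojlim^1$ is Mittag-Leffler \cite{Gr}. We refer to Emmanouil and Talelli \cite{ET} for the cohomology of countable groups with group ring coefficients, and to Ballas \cite{Ba} for related results over countable rings. Among uncountable groups, the locally finite ones have been studied in detail, see \cite{Holt}, \cite{KT} and \cite{DKLT}. The recent results of Zhang and Dai \cite{ZD} on vanishing of Ext for uncountably generated modules start from coefficients that are already infinite direct sums. We have found no answer for general uncountable groups in the literature.

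We will prove in ZFC that \eqref{formula} always holds. Theorem \ref{top} gives this for Gorenstein cohomological dimension as well, and for uncountable groups it allows any commutative coefficient ring. Theorem \ref{size} goes further: an infinite group of finite cohomological dimension is either of type FP, or else $H^*(G,\Z G)$ has cardinality $2^{|G|}$, the largest possible. Thus type FP can be read off from the cardinality of this one graded group. By contrast, Strebel's criterion \cite{St} involves direct sums of copies of $\Z G$. Both theorems are new for uncountable groups; we include the countable case for completeness.

In Section \ref{versus} we restate the problem in terms of matrices over a group ring, treat the countable case, and show that our hypotheses are needed. The main results are proved in Section \ref{main}. The outline comes from the theory of Whitehead groups: filtrations and stationary sets as in \cite{Sh1}, singular compactness as in \cite{Sh2} and \cite{Hod}, and a count at singular cardinals as in \cite{HHS}. The Diamond Principle, which predicts a splitting in that theory, turns out to be unnecessary here. We place the values of a cocycle in cosets of a subgroup, out of reach of the earlier values of any splitting. Support arguments of this kind appear in Holt's work on ends \cite{Holt}.

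Our general references are \cite{Br} for cohomology of groups and \cite{EM} for set-theoretic methods.

\section{Extending functionals versus splitting}\label{versus}

Throughout, $k$ is a non-zero commutative ring, $G$ is an infinite group of cardinality $\kappa$, and $R=kG$. Modules are left modules. The support of $x\in R$ is denoted by $\supp x$; it is a finite subset of $G$. The main results will assume that
\begin{equation}\tag{$*$}\label{star}
\text{$k$ is countable, or $k$ is a field, or $G$ is uncountable.}
\end{equation}

\begin{definition}\label{closed}
Let $d:R^{(A)}\to R^{(B)}$ be a homomorphism of free modules with disjoint bases $A$ and $B$.
\begin{enumerate}
\item $C(d)$ is the cokernel of the map
$$d^*:\Hom_R(R^{(B)},R)\to\Hom_R(R^{(A)},R),\qquad h\mapsto hd.$$
We identify a homomorphism on a free module with its restriction to the basis.
\item For $X\subseteq A\cup B$, put $A_X=A\cap X$ and $B_X=B\cap X$. The set $X$ is \emph{closed} if $d(A_X)\subseteq R^{(B_X)}$. In this case $d_X:R^{(A_X)}\to R^{(B_X)}$ denotes the restriction of $d$.
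\item For closed sets $X\subseteq Y$, let $d_{Y/X}:R^{(A_Y\setminus X)}\to R^{(B_Y\setminus X)}$ be the map induced by $d_Y$ on the quotients. We say that $Y/X$ \emph{splits} if $d_{Y/X}$ has a left inverse. Equivalently, there is a homomorphism $s:R^{(B_Y)}\to R^{(A_Y\setminus X)}$ such that
$$s(B_X)=0\quad\text{and}\quad sd(a)=a\ \text{ for all }a\in A_Y\setminus X.$$
We say that $Y$ \emph{splits} if $Y/\emptyset$ does.
\end{enumerate}
\end{definition}

Unions of closed sets are closed, and any set $X$ lies in a closed set of cardinality at most $|X|+\aleph_0$. The closed sets for $d_{Z/X}$ are the sets $Y\setminus X$, where $Y$ is closed and $X\subseteq Y\subseteq Z$.

If $d$ has a left inverse, then $C(d)=0$. We aim to prove the converse when $|A|\leq\kappa$. The following formal properties hold over any ring.

\begin{lemma}\label{basic}
Let $X\subseteq Y\subseteq Z$ be closed sets.
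\begin{enumerate}
\item If $Z/X$ splits, then so does $Y/X$.
\item If $d_Y$ has a left inverse $r$ with $r(B_X)\subseteq R^{(A_X)}$, then $Y/X$ splits.
\item If $Y/X$ splits, then every left inverse of $d_X$ extends to a left inverse of $d_Y$.
\item If $(X_\alpha\mid\alpha\leq\sigma)$ is a continuous increasing chain of closed sets and $X_{\alpha+1}/X_\alpha$ splits for all $\alpha<\sigma$, then $X_\sigma/X_0$ splits.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) and (2), restrict the given map to $R^{(B_Y)}$ and compose it with the projection onto $R^{(A_Y\setminus X)}$.

(3) Extend a left inverse of $d_X$ by zero on $B_Y\setminus X$, obtaining $r:R^{(B_Y)}\to R^{(A_Y)}$. The map $\psi=1-rd_Y$ vanishes on $A_X$. Let $s$ be as in Definition \ref{closed}(3). Then $sd_Y$ is the projection onto $R^{(A_Y\setminus X)}$, so $\psi sd_Y=\psi$. Hence $r+\psi s$ is a left inverse of $d_Y$, and it agrees with $r$ on $B_X$.

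(4) Replacing $d$ by $d_{X_\sigma/X_0}$, we may assume that $X_0=\emptyset$. Now apply (3) at successor steps and take unions at limits.
\end{proof}

The next lemma is where the group enters. We say that $x\in R$ \emph{avoids} a set $W\subseteq G$ if $\supp x\cap W=\emptyset$.

\begin{lemma}\label{cosets}
Let $X\subseteq Y$ be closed, and put $D=A_Y\setminus X$. Let $H$ be a subgroup of $G$ such that $d(a)\in(kH)^{(B)}$ for all $a\in D$. Let $g_a$ $(a\in D)$ be elements of $G$ for which the cosets $Hg_a$ are pairwise distinct, and let $W$ be the union of these cosets.

Assume there is a homomorphism $h:R^{(B)}\to R$ such that $h(b)$ avoids $W$ for all $b\in B_X$, and $hd(a)-g_a$ avoids $W$ for all $a\in D$. Then $Y/X$ splits.
\end{lemma}
\begin{proof}
For $a\in D$ and $x\in R$, let $p_a(x)\in kH$ be the element such that $p_a(x)g_a$ is the part of $x$ supported on $Hg_a$. The map $p_a$ is $kH$-linear. Define an $R$-homomorphism $s:R^{(B_Y)}\to R^{(D)}$ on the basis by
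$$s(b)=\sum_{a\in D}p_a(h(b))\,a .$$
The sum is finite because $h(b)$ has finite support, and $s(B_X)=0$. Let $a'\in D$ and write $d(a')=\sum_b c_bb$ with $c_b\in kH$. Then
$$sd(a')=\sum_{a\in D}\sum_b c_b\,p_a(h(b))\,a=\sum_{a\in D}p_a(hd(a'))\,a=\sum_{a\in D}p_a(g_{a'})\,a=a'.\qedhere$$
\end{proof}

\begin{lemma}\label{room}
Assume that $\kappa$ is uncountable and that some closed set $Y$ of cardinality $<\kappa$ does not split. Then $|C(d)|\geq\kappa$.
\end{lemma}
\begin{proof}
Let $H$ be the subgroup generated by the supports of the matrix entries of $d_Y$. As $|H|<\kappa$, we can choose elements $g_{a,\xi}$ ($a\in A_Y$, $\xi<\kappa$) in pairwise distinct right cosets of $H$. Put $\varphi_\xi(a)=g_{a,\xi}$ for $a\in A_Y$, and $\varphi_\xi(a)=0$ for the other $a\in A$.

If $\varphi_\xi-\varphi_\eta=hd$ with $\xi\neq\eta$, then Lemma \ref{cosets}, applied with $X=\emptyset$ and $g_a=g_{a,\xi}$, shows that $Y$ splits. So the $\varphi_\xi$ represent distinct elements of $C(d)$.
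\end{proof}

For countable groups we use Baire category instead of cosets. This is a form of the Mittag-Leffler argument mentioned in the Introduction.

\begin{lemma}\label{countable}
Assume that $G$, $A$ and $B$ are countable, and that $k$ is countable or a field.
\begin{enumerate}
\item If $C(d)=0$, then $d$ has a left inverse.
\item Let $A_0\subseteq A$ be finite, and assume that the maps vanishing on $A_0$ represent fewer than $2^{\aleph_0}$ elements of $C(d)$. Then there is a finite set $A_1$ with $A_0\subseteq A_1\subseteq A$ such that the restriction of $d$ to $R^{(A\setminus A_1)}$ has a left inverse.
\end{enumerate}
\end{lemma}
\begin{proof}
If $k$ is a field, then $d$ is induced from a map $d_0$ over $k_0G$ for a countable subfield $k_0$. Since $k_0G$ is a $k_0G$-direct summand of $kG$, the group $C(d_0)$ embeds in $C(d)$. Left inverses over $k_0G$ induce left inverses over $kG$. So we may assume that $R$ is countable.

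Give $R$ the discrete topology. Then $d^*:R^B\to R^A$ is a continuous homomorphism of Polish groups. Its image $I$ is analytic, so it has the Baire property \cite[21.6]{Ke}.

We claim that $I$ is open. This is clear in (1), and also when $A$ is finite. In the remaining case, let $V$ be the open subgroup of maps vanishing on $A_0$; it is a perfect Polish space. If $I$ were meager, then congruence modulo $I\cap V$ would be a meager equivalence relation on $V$, and by Mycielski's theorem \cite[19.1]{Ke} it would have $2^{\aleph_0}$ classes. So $I$ is non-meager, hence open by Pettis' theorem \cite[9.9]{Ke}.

Thus $I$ contains all maps vanishing on some finite set $A_1$. We take $A_1=\emptyset$ in (1), and $A_1\supseteq A_0$ in (2). A continuous epimorphism of Polish groups is open \cite[2.3.3]{Gao}, so $d^*:R^B\to I$ is open. The coordinate functionals $a^*$ ($a\in A\setminus A_1$) belong to $I$, and each neighbourhood of $0$ contains all but finitely many of them. We can therefore choose $h_a\in R^B$ with $h_ad=a^*$ so that, for each $b\in B$, only finitely many $h_a(b)$ are non-zero. The formula $r(b)=\sum_{a\in A\setminus A_1}h_a(b)\,a$ defines the required left inverse.
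\end{proof}

The following examples show that neither the bound on the rank nor the condition on $k$ can simply be omitted.

\begin{example}\label{MA}
Assume Martin's Axiom and $2^{\aleph_0}>\aleph_1$. By a theorem of Shelah, there is a non-free abelian group $L$ of cardinality $\aleph_1$ with $\Ext^1_\Z(L,\Z^{(\omega)})=0$, see \cite[Chapter XII]{EM}. Let $G$ be countably infinite and $k=\Z$. Tensoring a free presentation of $L$ with $R$ gives a map $d$ with $|A|=\aleph_1$ and $C(d)=\Ext^1_\Z(L,R)=0$. A left inverse of $d$ would split the presentation of $L$ after applying $\Z\otimes_R-$. So $d$ has no left inverse.
\end{example}

\begin{example}\label{padic}
Let $k=\Z_p$, let $G$ be infinite cyclic, and let $M=\Q_p$ with trivial action. Tensoring the two-term resolutions of $\Q_p$ over $k$ and of $k$ over $R$, we see that $M$ has a finite resolution by free $R$-modules of countable rank. However,
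$$\RHom_R(M,R)\cong\RHom_k\bigl(\Q_p,\RHom_R(k,R)\bigr)\cong\RHom_{\Z_p}(\Q_p,\Z_p)[-1]=0 .$$
So $R$ does not detect the projective dimension of $M$.
\end{example}

\begin{remark}
Some finiteness of dimension is also needed. If $G$ is free abelian of infinite rank, then $H^*(G,\Z G)=0$. Indeed, for each $m$ there is a normal subgroup $N\cong\Z^m$, and $H^i(N,\Z G)=0$ for $i<m$. The Lyndon--Hochschild--Serre spectral sequence then gives $H^i(G,\Z G)=0$ for $i<m$.
\end{remark}

\section{Cohomology of groups of arbitrary cardinality}\label{main}

We keep the notation of Definition \ref{closed}. Lemma \ref{room} does not apply when all closed sets of cardinality $<\kappa$ split. To handle this case, we measure the failure of splitting along a chain.

\begin{definition}\label{obstruction}
Let $\lambda$ be a regular uncountable cardinal.
\begin{enumerate}
\item A \emph{club} is a closed unbounded subset of $\lambda$. A subset of $\lambda$ is \emph{stationary} if it meets every club.
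\item A \emph{$\lambda$-obstruction} is a continuous increasing chain $(X_\alpha\mid\alpha<\lambda)$ of closed subsets of $A\cup B$, each of cardinality $<\lambda$, such that
$$E=\{\alpha<\lambda\mid X_{\alpha+1}/X_\alpha\text{ does not split}\}$$
is stationary. It is an obstruction \emph{over} $X$ if $X\subseteq X_0$.
\end{enumerate}
\end{definition}

We will use the following theorem of Solovay, see \cite[Theorem 8.10]{Je}.

\begin{theorem}\label{solovay}
Every stationary subset of a regular uncountable cardinal $\lambda$ is a disjoint union of $\lambda$ stationary sets.
\end{theorem}

The next lemma is Shelah's Singular Compactness Theorem \cite{Sh2} in the form we need. Since it is stated for matrices rather than modules, we give the proof, which follows the usual pattern (cf.\ \cite{Hod} and \cite[\S IV.3]{EM}).

\begin{lemma}\label{compact}
Assume that $\lambda=|A\cup B|$ is singular and that all closed sets of cardinality $<\lambda$ split. Then $d$ has a left inverse.
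\end{lemma}
\begin{proof}
For an infinite cardinal $\mu<\lambda$, call a closed set $X$ of cardinality $\mu$ \emph{$\mu$-good} if $Y/X$ splits for every closed $Y\supseteq X$ of cardinality $\mu$.

Every set of cardinality $\leq\mu$ lies in a $\mu$-good set. Otherwise we can build a continuous chain $(X_\alpha\mid\alpha<\mu^+)$ of closed sets of cardinality $\mu$ in which no $X_{\alpha+1}/X_\alpha$ splits. Its union $U$ has cardinality at most $\mu^+<\lambda$, so $d_U$ has a left inverse $r$. By regularity of $\mu^+$, some $\alpha$ satisfies $r(B_{X_\alpha})\subseteq R^{(A_{X_\alpha})}$. Then $X_{\alpha+1}/X_\alpha$ splits by Lemma \ref{basic}(2) and (1), a contradiction.

Let $\tau=\cf\lambda$, and let $(\mu_i\mid i<\tau)$ be a continuous strictly increasing sequence of cardinals with $\mu_0>\tau$ and supremum $\lambda$. By recursion on $n<\omega$, choose for all $i<\tau$ a $\mu_i$-good set $X_i^n=\{x^n_{i,\xi}\mid\xi<\mu_i\}$ and a left inverse $r_i^n$ of $d_{X_i^n}$. We start with sets $X_i^0$ that cover $A\cup B$, and we require $X_i^{n+1}$ to contain
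\begin{itemize}
\item[(a)] $X_j^n$ for all $j\leq i$;
\item[(b)] $x^n_{j,\xi}$ for all $j>i$ and $\xi<\mu_i$;
\item[(c)] the basis elements occurring in $r^n_{i+1}(b)$, for all $b\in B\cap X_i^n\cap X_{i+1}^n$.
\end{itemize}
These are at most $\mu_i$ elements. Since $X_i^n$ is $\mu_i$-good, Lemma \ref{basic}(3) lets us choose $r_i^{n+1}$ extending $r_i^n$.

Put $X_i=\bigcup_nX_i^n$ and $r_i=\bigcup_nr_i^n$. The chain $(X_i\mid i<\tau)$ is increasing by (a) and continuous by (b). By (c), $r_{i+1}(B_{X_i})\subseteq R^{(A_{X_i})}$, so $X_{i+1}/X_i$ splits. As $X_0$ splits too, Lemma \ref{basic}(4) finishes the proof.
\end{proof}

If $X$ is closed and $(A\cup B)/X$ does not split, let $\nu(X)$ be the least cardinality of $Y\setminus X$, where $Y\supseteq X$ is closed and $Y/X$ does not split.

\begin{lemma}\label{existence}
Let $X$ be a closed set.
\begin{enumerate}
\item Let $\lambda$ be regular and uncountable, and let $Z\supseteq X$ be closed, with $|X|<\lambda$ and $|Z|\leq\lambda$. Assume that $Z/Y$ splits for no closed $Y$ with $X\subseteq Y\subseteq Z$ and $|Y|<\lambda$. Then there is a $\lambda$-obstruction over $X$.
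\item If $(A\cup B)/X$ does not split and $\nu=\nu(X)>|X|+\aleph_0$, then $\nu$ is regular, and there is a $\nu$-obstruction over $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $Z$ as the union of a continuous chain $(X_\alpha\mid\alpha<\lambda)$ of closed sets of cardinality $<\lambda$, with $X_0=X$. After passing to a continuous cofinal subchain, we may assume that whenever $X_{\alpha+1}/X_\alpha$ splits, so does $X_\beta/X_\alpha$ for all $\beta>\alpha$. To achieve this, at each successor step move to a later term with non-split quotient if there is one.

Suppose some club is disjoint from the set $E$ of Definition \ref{obstruction}, and let $\gamma$ be its least element. The quotients of consecutive terms indexed by this club all split. By Lemma \ref{basic}(4), $Z/X_\gamma$ splits, contrary to the assumption.

(2) Take a closed $Z\supseteq X$ such that $|Z\setminus X|=\nu$ and $Z/X$ does not split. Lemma \ref{compact}, applied to $d_{Z/X}$, shows that $\nu$ is regular. If $Y$ is closed, $X\subseteq Y\subseteq Z$ and $|Y|<\nu$, then $Y/X$ splits by minimality. So $Z/Y$ does not split, by Lemma \ref{basic}(4). Now apply (1).
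\end{proof}

An obstruction yields many functionals that do not extend.

\begin{lemma}\label{many}
Let $(X_\alpha\mid\alpha<\lambda)$ be a $\lambda$-obstruction with $\lambda\leq\kappa$. Let $U$ be its union and $D=A_U\setminus X_0$. There are maps $\varphi_S:D\to R$ $(S\subseteq\lambda)$ such that for $S\neq S'$, no homomorphism $h:R^{(B)}\to R$ satisfies
$$hd(a)=\varphi_S(a)-\varphi_{S'}(a)\qquad\text{for all }a\in D.$$
\end{lemma}
\begin{proof}
The set $D$ is the disjoint union of the sets $D_\alpha=A_{X_{\alpha+1}}\setminus X_\alpha$. We construct a continuous increasing chain $(G_\alpha\mid\alpha<\lambda)$ of subgroups of cardinality $<\lambda$, together with elements $g_a\in G$ ($a\in D$).

Let $G_0=1$. Given $G_\alpha$, let $H_\alpha$ be generated by $G_\alpha$ and the supports of the matrix entries of $d_{X_{\alpha+1}}$. Then $|H_\alpha|<\lambda\leq\kappa$, so $H_\alpha$ has index $\kappa$. Choose $g_a\notin H_\alpha$ ($a\in D_\alpha$) in pairwise distinct right cosets of $H_\alpha$, and let $G_{\alpha+1}$ be generated by $H_\alpha$ and these elements. Put $G_\lambda=\bigcup_{\alpha<\lambda}G_\alpha$ and $W_\alpha=\bigcup_{a\in D_\alpha}H_\alpha g_a$. Notice that
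\begin{equation}\label{outside}
W_\alpha\subseteq G_\lambda\setminus G_\alpha .
\end{equation}

Using Theorem \ref{solovay}, partition $E$ into stationary sets $E_\xi$ ($\xi<\lambda$). For $a\in D_\alpha$, define
$$\varphi_S(a)=\begin{cases}g_a&\text{if }\alpha\in\bigcup_{\xi\in S}E_\xi,\\ 0&\text{otherwise.}\end{cases}$$

Suppose that $hd=\varphi_S-\varphi_{S'}$ on $D$, where $S\neq S'$. By symmetry, we may assume there is $\xi\in S\setminus S'$. Supports are finite, both chains are continuous, and $\lambda$ is regular and uncountable. So the set of all $\alpha<\lambda$ such that
$$\supp h(b)\cap G_\lambda\subseteq G_\alpha\qquad\text{for all }b\in B_{X_\alpha}$$
contains a club. Choose such an $\alpha$ in $E_\xi$. By \eqref{outside}, $h(b)$ avoids $W_\alpha$ for all $b\in B_{X_\alpha}$. Moreover, $hd(a)=g_a$ for all $a\in D_\alpha$. Lemma \ref{cosets} now shows that $X_{\alpha+1}/X_\alpha$ splits, which contradicts $\alpha\in E$.
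\end{proof}

We can now prove the splitting criterion on which the remaining results rest.

\begin{theorem}\label{criterion}
Assume \eqref{star}, and let $d:R^{(A)}\to R^{(B)}$ be a homomorphism with $|A|\leq\kappa$.
\begin{enumerate}
\item If $d$ has no left inverse, then $C(d)\neq0$. If, in addition, $\kappa$ is uncountable, then $|C(d)|\geq\kappa$, and even $|C(d)|\geq2^\kappa$ when all closed sets of cardinality $<\kappa$ split.
\item Let $A_0\subseteq A$ have cardinality $<\kappa$, and assume that the maps vanishing on $A_0$ represent fewer than $2^\kappa$ elements of $C(d)$. Then there is a set $A_1$ of cardinality $<\kappa$, with $A_0\subseteq A_1\subseteq A$, such that the restriction of $d$ to $R^{(A\setminus A_1)}$ has a left inverse.
\end{enumerate}
\end{theorem}
\begin{proof}
Discarding the elements of $B$ that do not occur in $d(A)$, we may assume that $|B|\leq\kappa$. For $\kappa=\aleph_0$, both parts are contained in Lemma \ref{countable}. So let $\kappa$ be uncountable, and call a set \emph{small} if its cardinality is $<\kappa$.

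(1) If some small closed set does not split, apply Lemma \ref{room}. Otherwise $\nu(\emptyset)=\kappa$, so by Lemma \ref{existence}(2), $\kappa$ is regular and there is a $\kappa$-obstruction. The maps of Lemma \ref{many}, extended by zero, represent $2^\kappa$ distinct elements of $C(d)$.

(2) Fix a small closed set $X\supseteq A_0$. If $(A\cup B)/Y$ splits for some small closed $Y\supseteq X$, we can take $A_1=A_Y$. Assume there is no such $Y$. We will find $2^\kappa$ maps that vanish on $A_0$ and represent distinct elements of $C(d)$, a contradiction.

If $\kappa$ is regular, Lemma \ref{existence}(1) gives a $\kappa$-obstruction over $X$. The maps of Lemma \ref{many}, extended by zero, are as required.

Let $\kappa$ be singular. We claim that for each small closed $Y\supseteq X$ and each infinite cardinal $\mu$ with $|Y|\leq\mu<\kappa$, there is a $\lambda$-obstruction over $Y$ for some regular $\lambda$ with $\mu<\lambda<\kappa$. There are two cases.

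(I) Some closed $Y'\supseteq Y$ with $|Y'|\leq\mu$ has $\nu(Y')>\mu$. By Lemma \ref{existence}(2), $\lambda=\nu(Y')$ is regular, and there is a $\lambda$-obstruction over $Y'$. Since $\lambda\leq\kappa$ and $\kappa$ is singular, $\lambda<\kappa$.

(II) Every closed $Y'\supseteq Y$ with $|Y'|\leq\mu$ has $\nu(Y')\leq\mu$. Starting from $Y$, we can then build a continuous chain of length $\mu^+$ of closed sets of cardinality $\leq\mu$ in which no consecutive quotient splits. This is a $\mu^+$-obstruction, and $\mu^+<\kappa$. The claim is proved.

Using the claim, choose by recursion on $i<\cf\kappa$ regular cardinals $\lambda_i<\kappa$ with supremum $\kappa$, and $\lambda_i$-obstructions $(X^i_\alpha\mid\alpha<\lambda_i)$ with unions $U_i$, so that the $i$th obstruction is over $X\cup\bigcup_{j<i}U_j$. The latter set is closed, and it is small because $i<\cf\kappa$.

The sets $D^i=A_{U_i}\setminus X_0^i$ are pairwise disjoint, and disjoint from $A_0$. For each $i$, Lemma \ref{many} provides $2^{\lambda_i}$ maps $D^i\to R$. Selecting one of them for each $i$, and using the value $0$ outside $\bigcup_iD^i$, we obtain a map $A\to R$ vanishing on $A_0$. If two selections differ at $i$, then their difference does not agree on $D^i$ with any $hd$. So we obtain
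$$\prod_{i<\cf\kappa}2^{\lambda_i}=2^{\sum_i\lambda_i}=2^\kappa$$
distinct elements of $C(d)$.
\end{proof}

In the applications we will use the Eilenberg swindle: if $P$ is projective and generated by at most $\kappa$ elements, then $P\oplus R^{(\kappa)}\cong R^{(\kappa)}$. Also note that the terms of the bar resolution of $k$ have rank at most $\kappa$.

A module is \emph{Gorenstein projective} if it is a syzygy of an exact complex of projective modules that stays exact under $\Hom_R(-,P)$ for each projective $P$. Resolutions by these modules define the Gorenstein projective dimension. It equals the projective dimension whenever the latter is finite. If it has the finite value $n$ for a module $M$, then each $n$th syzygy of $M$ is Gorenstein projective, and $\Ext^n_R(M,P)\neq0$ for some projective $P$ (for $M\neq 0$). See \cite[2.20 and 2.27]{Holm}. Its value for the trivial module $k$ is the \emph{Gorenstein cohomological dimension} of $G$ over $k$.

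\begin{theorem}\label{top}
Assume \eqref{star}. Let $M$ be a module with a free resolution whose terms have rank at most $\kappa$. Suppose that the projective dimension of $M$, or more generally its Gorenstein projective dimension, is an integer $n\geq1$. Then $\Ext^n_R(M,R)\neq0$, and this group has cardinality at least $\kappa$ when $\kappa$ is uncountable.

In particular, if $G$ has finite cohomological dimension $n$ over $k$, or finite Gorenstein cohomological dimension $n$ over $k$, then $H^n(G,kG)\neq0$.
\end{theorem}
\begin{proof}
Let $\Omega\subseteq F_{n-1}$ be the $n$th syzygy in the given resolution. It is generated by at most $\kappa$ elements.

If $M$ has projective dimension $n$, then $\Omega$ is projective and is not a direct summand of $F_{n-1}$. The inclusion
$$d:\Omega\oplus R^{(\kappa)}\to F_{n-1}\oplus R^{(\kappa)}$$
is a map between free modules of rank $\kappa$ without a left inverse, and $C(d)=\Ext^n_R(M,R)$. So Theorem \ref{criterion}(1) applies.

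In general, $\Omega$ is Gorenstein projective. Hence there is an exact sequence $0\to\Omega\to Q\xrightarrow{\partial}Q'$, with $Q$ and $Q'$ projective, such that
\begin{equation}\label{dual}
\Hom_R(Q',P)\to\Hom_R(Q,P)\to\Hom_R(\Omega,P)\to0
\end{equation}
is exact for all projective $P$. Adding projective summands, we make $Q$ and $Q'$ free. We then replace $Q$ by a summand that contains $\Omega$ and is spanned by at most $\kappa$ basis elements. The sequence \eqref{dual} stays exact, since maps on the summand can be extended by zero.

By \eqref{dual}, the inclusion $\Omega\to F_{n-1}$ extends to a map $u:Q\to F_{n-1}$. Let $d=(u,\partial):Q\to F_{n-1}\oplus Q'$. Again by \eqref{dual}, for each projective $P$ the cokernel of $\Hom_R(d,P)$ is
$$\Hom_R(\Omega,P)\big/\operatorname{im}\Hom_R(F_{n-1},P)=\Ext^n_R(M,P).$$
This group is non-zero for some $P$, so $d$ has no left inverse. Now apply Theorem \ref{criterion}(1), taking $P=R$.

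For the last assertion, let $M=k$. Here $n\geq1$, because $G$ is infinite and so $k$ does not embed in a free module.
\end{proof}

\begin{theorem}\label{size}
Assume \eqref{star}, and let $G$ have finite cohomological dimension over $k$. Then either $G$ is of type FP over $k$, or $|H^i(G,kG)|\geq2^{|G|}$ for some $i$.
\end{theorem}
\begin{proof}
Let $n$ be the cohomological dimension, and suppose that $|H^i(G,R)|<2^\kappa$ for all $i$. By downward induction on $m=n+1,n,\dots,1$, we show that there is a projective resolution
$$0\to P_n\to\dots\to P_0\to k\to0$$
in which every term is generated by at most $\kappa$ elements, and $P_i$ is generated by fewer than $\kappa$ elements for $i\geq m$. For $m=n+1$, truncate the bar resolution.

Let $1\leq m\leq n$, and take a resolution with this property for $m+1$. Adding the identity map of $R^{(\kappa)}$ in degrees $m$ and $m-1$, we may assume that $P_m=R^{(A)}$ and $P_{m-1}=R^{(B)}$ are free. Let $d$ be the differential between them. The image of $P_{m+1}$ (zero if $m=n$) lies in $R^{(A_0)}$ for some $A_0\subseteq A$ of cardinality $<\kappa$. Each map $A\to R$ vanishing on $A_0$ is a cocycle, so these maps represent at most $|H^m(G,R)|<2^\kappa$ elements of $C(d)$.

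Let $A_1$ be given by Theorem \ref{criterion}(2), and put $K=R^{(A\setminus A_1)}$. Then $d$ maps $K$ isomorphically onto a direct summand of $P_{m-1}$. Factoring out the acyclic subcomplex $K\to dK$ gives a projective resolution of $k$. Its terms in degrees $m$ and $m-1$ are $R^{(A_1)}$ and $P_{m-1}/dK$, and the other terms are unchanged. This completes the induction.

In the resolution obtained for $m=1$, the module $P_0$ is an extension of $k$ by a quotient of $P_1$. So all the terms are generated by fewer than $\kappa$ elements. If $\kappa=\aleph_0$, this says that $G$ is of type FP over $k$.

If $\kappa$ is uncountable, Schanuel's lemma shows that the augmentation ideal of $R$ is generated by fewer than $\kappa$ elements. It is then generated by $\{g-1\mid g\in H\}$ for a subgroup $H$ of cardinality $<\kappa$. Thus the augmentation $k[G/H]\to k$ is an isomorphism, and $H=G$, a contradiction.
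\end{proof}

When the dimension is not attained on smaller subgroups, the large cohomology group occurs in the top degree.

\begin{corollary}\label{minimal}
Let $G$ be uncountable, of finite cohomological dimension $n$ over $k$. Assume that all subgroups of cardinality $<|G|$ have cohomological dimension $<n$ over $k$. Then $|H^n(G,kG)|\geq2^{|G|}$.
\end{corollary}
\begin{proof}
Take a free resolution of $k$ of length $n$, with bases $A_0,\dots,A_n$ of cardinality at most $\kappa$. Fix a $k$-linear contracting homotopy of the augmented complex. The top differential $d$ has no left inverse, and $C(d)=H^n(G,R)$.

Let $X\subseteq A_n\cup A_{n-1}$ be closed and of cardinality $<\kappa$. Closing off in countably many steps, we find a subgroup $H$ and sets $A_i'\subseteq A_i$, all of cardinality at most $|X|+\aleph_0$, such that $X\subseteq A_n'\cup A_{n-1}'$ and the modules $(kH)^{(A_i')}$, together with $k$, are preserved by the differentials and by the homotopy. They form a free resolution of $k$ over $kH$.

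Since $H$ has dimension $<n$, the top differential of this resolution has a left inverse. Extending scalars to $R$, we see that $A_n'\cup A_{n-1}'$ splits, and so does $X$ by Lemma \ref{basic}(1). Now apply Theorem \ref{criterion}(1).
\end{proof}

Finally, we spell out the results for integral coefficients. Recall that a \emph{Poincar\'e duality group of dimension $n$} is a group $G$ of type FP with $H^n(G,\Z G)\cong\Z$ and $H^i(G,\Z G)=0$ for $i\neq n$, cf.\ \cite[\S VIII.10]{Br}.

\begin{corollary}\label{integral}
Let $G$ be an infinite group with $\cd G<\infty$.
\begin{enumerate}
\item $\cd G=\max\{n\mid H^n(G,\Z G)\neq0\}$. In particular, $G$ is free if and only if $H^i(G,\Z G)=0$ for all $i\geq2$.
\item $G$ is of type FP if and only if $H^*(G,\Z G)$ is countable. Otherwise $H^*(G,\Z G)$ has cardinality exactly $2^{|G|}$.
\item If $H^n(G,\Z G)\cong\Z$ and $H^i(G,\Z G)=0$ for $i\neq n$, then $G$ is a Poincar\'e duality group of dimension $n$.
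\end{enumerate}
\end{corollary}
\begin{proof}
(1) follows from Theorem \ref{top} and the Stallings--Swan theorem, by which the groups of cohomological dimension at most $1$ are the free groups \cite{Sw}.

(2) A group of type FP is finitely generated, so $\Z G$ is countable, and hence so is $H^*(G,\Z G)$. For any other $G$, Theorem \ref{size} gives the lower bound $2^{|G|}$. The bar resolution gives the upper bound $\kappa^\kappa=2^\kappa$.

(3) is immediate from (2).
\end{proof}

\end{document}
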